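\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbf{C}}

\title{Critical orbits and relative stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sz\'ekelyhidi's theorem that an orbit of a
complex reductive group contains a critical point of the norm squared of
the moment map exactly when it is stable relative to a maximal torus of
the stabiliser. In place of the Kempf-Ness theorem we use only the growth
of a convex function along rays. The numerical form of the theorem
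follows in the same way, without the Hilbert-Mumford criterion.
\end{abstract}

\section{Introduction}\label{sec:intr}

Extremal K\"ahler metrics are formally the critical points of the norm
squared of a moment map. This led Sz\'ekelyhidi~\cite{Sz07} to introduce
relative K-stability, and to conjecture that it governs their existence
(see Stoppa-Sz\'ekelyhidi~\cite{SS11} for necessity, and the preprint of
Liu~\cite{Liu26} for a K-polystable manifold with no extremal metric in
its polarisation). Our subject is the finite dimensional theorem behind
the conjecture, \cite[Theorem 3.5]{Sz07}. Let $G$ be the complexification
of a compact group $K$, acting on a polarised variety with moment map
$\mu$. Given a maximal torus $T$ of the stabiliser $G_x$, let
$G_{T^\perp}$ be the part of its centraliser orthogonal to $T$. The
theorem says that $Gx$ contains a critical point of $\Vert\mu\Vert^2$ if
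and only if a lift of $x$ has closed $G_{T^\perp}$-orbit.

The proofs in \cite{Sz07} and in the thesis~\cite{Sz06} show that at a
critical point a non-zero value of $\mu$ generates a circle, enlarge this
circle to a maximal torus of $G_x$, and apply the theorem of Kempf and
Ness~\cite{KN79} to $G_{T^\perp}$. Most of the work lies in that theorem,
whose hard part is the closedness of the orbit of a minimal vector with
infinite stabiliser. Georgoulas, Robbin and Salamon~\cite{GRS21} prove
this part through the geometry of $G/K$, and B\"ohm and
Lafuente~\cite{BL17} by separating closed sets with invariant functions.
A K\"ahler version of Sz\'ekelyhidi's criterion is given in
\cite[Chapter 13]{GRS21}. It uses the further result that, on identity
components, $K_x$ is maximal compact in $G_x$ at a critical point (see
also Biliotti-Minuzzo-Podest\`a~\cite{BMP26}).

We observe that none of these results is needed if the argument is run in
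a different order. At a critical point $x$ we take $T$ to be maximal in
the \emph{compact} stabiliser $K_x$. Then no non-zero
$\xi\in\fk_{T^\perp}$ fixes $x$, so the function
$\log|e^{i\xi}\tilde x|$ on $\fk_{T^\perp}$, which is convex along lines
through the origin, has a strict minimum there. This has two consequences.
The function grows at least linearly, so the orbit is closed. Also the
stabiliser of $x$ in $G_{T^\perp}$ lies in $K$, so $T$ was maximal in
$G_x$ after all. Beyond calculus, we use only textbook facts on Lie
groups.

The norm functional, its convexity, and its properness when the
stabiliser is finite are due to Kempf and Ness~\cite{KN79}; see Mundet i
Riera~\cite{Mun99} for linear growth and its relation to weights.
Centralisers are used to deal with stabilisers by Teleman~\cite{Tel03}
and Mundet i Riera~\cite{Mun08}, and relative stability is also treated in
the book~\cite{Sz14}. Our passage from a closed orbit to a critical point
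is Sz\'ekelyhidi's, with the easy half of the Kempf-Ness theorem written
out. The simplification is in the opposite implication.

Section~\ref{sec:defn} fixes the notation, and the theorem is proved in
section~\ref{sec:moment}. In section~\ref{sec:num} we deduce its numerical
form, \cite[Theorem 3.6]{Sz07}. The example in section~\ref{sec:ex}
accounts for the conventions in our statement.

\section{Basic definitions}\label{sec:defn}

Let $X$ be a compact K\"ahler variety with K\"ahler form $\omega$ and
complex structure $J$, and let $\cL$ be a Hermitian holomorphic line
bundle of curvature $-2\pi i\omega$. A compact connected Lie group $K$
acts on $X$ preserving $\omega$ and $J$, and $v_\xi$ denotes the vector
field of $\xi\in\fk$. We fix an invariant inner product on $\fk$ which is
rational on the integral lattice of a maximal torus, and hence of every
torus in $K$. Let $\mu:X\to\fk$ be an equivariant moment map, so that
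$d\langle\mu,\xi\rangle=\omega(v_\xi,\cdot)$. It lifts $v_\xi$ to the
vector field
\[ \bar v_\xi+2\pi\langle\mu,\xi\rangle\,\underline t \]
on $\cL$, where the bar denotes horizontal lift and $\underline t$
generates rotation of the fibres. As in \cite{Sz07}, we assume that this
integrates to a holomorphic action of the complexification $G$ of $K$ on
$(X,\cL)$. We extend the inner product to a $G$-invariant complex bilinear
form on $\fg$, and write $G_x,K_x,\fg_x,\fk_x$ for the stabilisers of $x$
and their Lie algebras.

A \emph{lift} of $x\in X$ is a non-zero vector $\tilde x\in\cL^{-1}_x$.
Put $\psi(\tilde x)=\frac1{2\pi}\log|\tilde x|$, a $K$-invariant function.
On $\cL^{-1}$ the element $i\xi$ acts by the horizontal lift of $Jv_\xi$,
which preserves the norm, plus $2\pi\langle\mu,\xi\rangle$ times the
radial vector field. Since
$d\langle\mu,\xi\rangle(Jv_\xi)=|v_\xi|^2$, we get
\begin{equation}\label{eq:der}
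  \frac{d}{ds}\psi(e^{is\xi}\tilde x)=\langle\mu(e^{is\xi}x),\xi\rangle,
  \qquad
  \frac{d^2}{ds^2}\psi(e^{is\xi}\tilde x)=|v_\xi(e^{is\xi}x)|^2 .
\end{equation}
The function $f=\Vert\mu\Vert^2$ has differential
$2\omega(v_{\mu(x)},\cdot)$ at $x$, so
\begin{equation}\label{eq:crit}
  x\text{ is a critical point of }f\iff\mu(x)\in\fk_x .
\end{equation}
If $X$ is singular, these derivatives are taken along the orbit $Gx$,
which is a complex manifold, and critical means critical along the orbit.
At smooth points this is the usual notion, because $Jv_{\mu(x)}$ is
tangent to the orbit.

By a torus we always mean a compact one. We use the following standard
facts on Lie groups (see \cite[Chapters 12, 14 and 15]{HN12}).
\begin{enumerate}
\item[(A)] The map $K\times\fk\to G$, $(k,\xi)\mapsto ke^{i\xi}$, is a
  diffeomorphism. If $C\subset K$ is a compact connected subgroup with Lie
  algebra $\fc$, then $C\exp(i\fc)$ is the connected subgroup of $G$ with
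  Lie algebra $\fc^\bC=\fc\oplus i\fc$.
\item[(B)] Every torus in $G$ is conjugate to a torus in $K$. In any Lie
  group, all maximal tori are conjugate.
\end{enumerate}

For a torus $T\subset G$ with Lie algebra $\ft$, let $\fg_T$ be the
centraliser of $\ft$ in $\fg$, and let $G_{T^\perp}$ be the connected
subgroup with Lie algebra $\fg_{T^\perp}=\fg_T\cap\ft^\perp$.

\begin{defn}[\cite{Sz07}]
  Given a torus $T\subset G_x$, the point $x$ is \emph{stable relative to
  $T$} if $G_{T^\perp}\tilde x$ is closed in the total space of
  $\cL^{-1}$.
\end{defn}

This does not depend on the lift, and it is unchanged if we replace
$(x,T)$ by a \emph{conjugate pair} $(gx,gTg^{-1})$ with $g\in G$.

Suppose that $T\subset K$. Its centraliser in $\fk$ splits orthogonally as
$\fk_T=\ft\oplus\fh$, where $\fh=\fk_{T^\perp}=\fk_T\cap\ft^\perp$, and we
have $\fg_T=\ft^\bC\oplus\fh^\bC$ and $\fg_{T^\perp}=\fh^\bC$. The
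connected subgroup $K_{T^\perp}$ with Lie algebra $\fh$ is compact.
Indeed, the centre $\fz$ of $\fk_T$ is the Lie algebra of a torus
containing $T$, and $\fh=(\fz\cap\ft^\perp)\oplus[\fk_T,\fk_T]$. The first
summand generates a subtorus, by rationality of the inner product. The
second is semisimple of compact type, so it generates a compact group by
Weyl's theorem. Thus (A) gives
\begin{equation}\label{eq:polar}
  G_{T^\perp}=K_{T^\perp}\exp(i\fh).
\end{equation}

\section{Moment map and stability}\label{sec:moment}

We can now state and prove the theorem.

\begin{thm}[Sz\'ekelyhidi]\label{thm:stab}
  For $x\in X$ the following are equivalent.
  \begin{enumerate}
  \item[(a)] The orbit $Gx$ contains a critical point of $f$.
  \item[(b)] $x$ is stable relative to some maximal torus of $G_x$.
  \item[(c)] $x$ is stable relative to every maximal torus of $G_x$.
  \end{enumerate}
  Moreover, a critical point $y\in Gx$ is non-minimal, in the sense that
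  $\mu(y)\neq0$, if and only if a maximal torus of $G_x$ acts
  non-trivially on $\cL_x$.
\end{thm}

\begin{proof}
  (a)$\Rightarrow$(b). We may assume that $x$ is critical, so that
  $\mu(x)\in\fk_x$. Choose a maximal torus $T$ of $K_x$ with
  $\mu(x)\in\ft$. As $\ft$ is maximal abelian in $\fk_x$, we have
  \[ \mu(x)\perp\fh,\qquad \fh\cap\fk_x=0. \]
  Take a lift with $|\tilde x|=1$, and put
  $\varphi(\xi)=\psi(e^{i\xi}\tilde x)$ for $\xi\in\fh$. By
  (\ref{eq:der}), for $\xi\neq0$ the function $s\mapsto\varphi(s\xi)$ is
  convex, and at $s=0$ it has value zero, derivative zero and positive
  second derivative. Hence
  \begin{equation}\label{eq:pos}
    \varphi(\xi)>0\quad\text{for all non-zero }\xi\in\fh .
  \end{equation}

  Choose $c>0$ with $\varphi\geqslant c$ on the unit sphere of $\fh$.
  Convexity along rays gives $\varphi(\xi)\geqslant c\Vert\xi\Vert$ for
  $\Vert\xi\Vert\geqslant1$. Since $\psi(ke^{i\xi}\tilde x)=\varphi(\xi)$
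  for $k\in K$, it follows from (\ref{eq:polar}) that
  \begin{equation}\label{eq:proper}
    \{g\in G_{T^\perp}\,:\,|g\tilde x|\leqslant R\}
    \text{ is compact for every }R.
  \end{equation}
  So $G_{T^\perp}\tilde x$ meets every closed disc bundle in a compact
  set, and is therefore closed.

  It remains to see that $T$ is maximal in $G_x$. If
  $g=ke^{i\xi}\in G_{T^\perp}$ fixes $x$, then
  $g^{\pm1}\tilde x=a^{\pm1}\tilde x$ for a scalar $a$. Both vectors have
  norm at least one by (\ref{eq:pos}), so $|a|=1$. Then $\varphi(\xi)=0$,
  which forces $\xi=0$ and $g\in K$. Consequently
  $\fh^\bC\cap\fg_x\subset\fh\cap\fk_x=0$, and since
  $\ft^\bC\subset\fg_x$ we get $\fg_T\cap\fg_x=\ft^\bC$. A torus of $G_x$
  containing $T$ thus lies in $\exp(\ft^\bC)\cong T\times i\ft$, and being
  compact it equals $T$.

  (b)$\Rightarrow$(a). Let $x$ be stable relative to $T$. Passing to a
  conjugate pair, we may assume that $T\subset K$. As $X$ is compact, the
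  norm attains its minimum on the closed set $G_{T^\perp}\tilde x$, say at
  a lift of $y$. Then $\mu(y)\perp\fh$ by (\ref{eq:der}). Since
  $G_{T^\perp}$ commutes with $T$, the point $y$ is fixed by $T$, and
  equivariance gives $\mu(y)\in\fk_T=\ft\oplus\fh$. So
  $\mu(y)\in\ft\subset\fk_y$, and $y$ is critical by (\ref{eq:crit}).

  Finally, by (B), all pairs consisting of a point of $Gx$ and a maximal
  torus of its stabiliser are conjugate. This gives
  (b)$\Leftrightarrow$(c). It also lets us check the last assertion at $y$
  itself, using the torus from the first part of the proof. There
  $\eta\in\ft$ acts on $\cL_y$ with weight $\langle\mu(y),\eta\rangle$,
  and $\mu(y)\in\ft$, so the action is trivial exactly when $\mu(y)=0$.
\end{proof}

\section{The numerical criterion}\label{sec:num}

In this section we express relative stability in terms of weights. As in
geometric invariant theory, $X$ is now projective and $\cL$ is ample,
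which for smooth $X$ is automatic by Kodaira's theorem.

Fix a maximal torus $T\subset G_x$. The extremal vector field
$\chi\in\ft$ is defined by requiring that $\exp\eta$ act on $\cL_x$ by
$e^{2\pi i\langle\eta,\chi\rangle}$ for $\eta\in\ft$. Call $\alpha\in\fg$
\emph{integral} if $\exp\alpha=1$. Such elements correspond to
one-parameter subgroups $\lambda:\bC^*\to G$ through
$\lambda(e^{2\pi iz})=\exp(z\alpha)$. Let $-F(\alpha)$ be the weight of
$\lambda$ on the fibre of $\cL^{-1}$ over $x_0=\lim_{t\to0}\lambda(t)x$,
and following \cite{Sz07} put
\[ F_\chi(\alpha)=F(\alpha)-\langle\alpha,\chi\rangle . \]

These weights are slopes of $\psi$. To see this, choose $r$ with $\cL^r$
very ample. Each $p\in\cL^{-1}$ then defines a vector $p^r$ in the
representation $H^0(X,\cL^r)^*$, whose norm is uniformly comparable to
$|p|^r$ because $X$ is compact. Given a torus $S\subset G$ with Lie algebra
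$\fs$, write $\tilde x^r=\sum u_j$ as a sum of non-zero vectors of distinct
weights. For $\xi\in\fs$ the element $\exp\xi$ acts on $u_j$ by
$e^{-2\pi ir\ell_j(\xi)}$, where the $\ell_j$ are rational linear forms.
Hence, as $s\to+\infty$,
\begin{equation}\label{eq:slope}
  \psi(e^{is\xi}\tilde x)=s\,w(\xi)+O(1),\qquad w(\xi)=\max_j\ell_j(\xi).
\end{equation}
If $\xi$ is integral, then $x_0$ is represented by the sum of those $u_j$
for which the maximum is attained, so $F(\xi)=w(\xi)$.

\begin{thm}[Sz\'ekelyhidi]\label{thm:num}
  The orbit $Gx$ contains a critical point of $f$ if and only if
  $F_\chi(\alpha)\geqslant0$ for all integral $\alpha\in\fg_T$, the
  inequality being strict unless $\alpha$ fixes $x$.
\end{thm}

\begin{proof}
  Both conditions are unchanged on passing to a conjugate pair. If $Gx$
  contains a critical point, we may therefore take $(x,T)$ as in the first
  part of the proof of Theorem~\ref{thm:stab}, so that (\ref{eq:proper})
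  holds. Given an integral $\alpha\in\fg_T$, let $S$ be the torus
  $T\exp(\mathbf R\alpha)$. It is conjugate into $K$, so our bilinear form
  is real and positive definite on $\fs$, and we can write
  $\alpha=\eta+\zeta$ with $\eta\in\ft$ and
  $\zeta\in\fs\cap\fg_{T^\perp}$. Every $\ell_j$ restricts to
  $\langle\cdot,\chi\rangle$ on $\ft$, so $F_\chi(\alpha)=w(\zeta)$. If
  $\zeta=0$, this vanishes and $\alpha$ fixes $x$. Otherwise $\zeta$ is
  conjugate to a non-zero element of $\fk$, so by (A) the curve
  $e^{is\zeta}$ leaves every compact subset of $G$. Then
  $\psi(e^{is\zeta}\tilde x)\to+\infty$ by (\ref{eq:proper}), and
  $w(\zeta)>0$ by (\ref{eq:slope}).

  Conversely, assume the numerical condition, with $T\subset K$ and
  $|\tilde x|=1$, and define $\varphi$ on $\fh$ as before. Let $S$ be a
  maximal torus of $K_{T^\perp}$. A non-zero integral $\xi\in\fs$ cannot
  fix $x$, since $T$ is maximal, so $w(\xi)=F_\chi(\xi)>0$. The cone
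  $\{w\leqslant0\}\subset\fs$ is defined by finitely many rational linear
  inequalities and has no non-zero rational point, so it is $\{0\}$. Every
  element of $\fh$ lies in some such $\fs$. By (\ref{eq:slope}) the open
  sets
  \[ U_R=\{\xi\in\fh\,:\,\Vert\xi\Vert=1,\ \varphi(R\xi)>0\},\qquad R>0, \]
  therefore cover the unit sphere. They increase with $R$, because
  $\varphi(0)=0$ and $\varphi$ is convex along rays, so one of them is the
  whole sphere. Thus $\varphi>0$ outside a ball, and $\varphi$ attains its
  minimum. By (\ref{eq:polar}) the norm attains its minimum on
  $G_{T^\perp}\tilde x$. We saw in the proof of Theorem~\ref{thm:stab}
  that such a minimum lies over a critical point.
\end{proof}

\section{Example}\label{sec:ex}

The wording of Theorem~\ref{thm:stab} differs from that of
\cite[Theorem 3.5]{Sz07} in three respects, and one family of examples
shows that each is necessary. Let $K=U(1)$, and let $G=\bC^*$ act on
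$X=\mathbf P^1$ and $\cL^{-1}=\mathcal O(-1)$ by
$t\cdot(z,w)=(t^az,t^bw)$. For the standard metrics, and with the integral
lattice of $\fk=\mathbf R$ equal to $\mathbf Z$, formula (\ref{eq:der})
gives
\[ \mu([z:w])=-\frac{a|z|^2+b|w|^2}{|z|^2+|w|^2}. \]
Take $x=[1:1]$ and $a\neq b$. The stabilisers along $Gx$ are finite, so $T$
is trivial and the critical points in $Gx$ are the zeros of $\mu$.

First let $(a,b)=(1,-1)$. The orbit $\{(t,t^{-1})\}$ is closed, yet $Gx$
contains no non-minimal critical point. So the equivalence has to allow
minimal critical points, as it does in \cite[Theorem 1.3.4]{Sz06}. The
last assertion of Theorem~\ref{thm:stab} singles out the non-minimal ones.

Second, for the same action $x$ is critical, but the orbit of a non-zero
vector in $\cL_x$ has norm proportional to $(|t|^2+|t|^{-2})^{-1/2}$ and
accumulates on the zero section. So lifts must be taken in the dual of the
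positive bundle, as is usual in geometric invariant theory.

Third, let $(a,b)=(1,2)$ and remove the two fixed points from $X$. The
orbit $\{(t,t^2)\}$ is now the image of a section, so it is closed, while
$\mu$ has no zeros. So the compactness of $X$, which is implicit in
\cite{Sz07}, cannot be dropped from the implication (b)$\Rightarrow$(a).

\end{document}
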